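# Sharp bounds for the height of multivariate residues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sombra and Yger bounded the height of global residues on an affine variety over $\mathbb Q$ by a quantity quadratic in the Bézout number, and asked whether this is optimal. We replace one of the two factors, the product of the degrees, by essentially their sum. Examples show that for large heights the new bound is optimal up to a factor $O(n^2)$, where $n$ is the number of variables. The bound also holds for each local residue separately, and for the isolated zeros of systems that are not complete intersections.

## 1. Introduction

### Setting

Let $X\subset\mathbb A^n_{\mathbb Q}$ be a reduced variety of pure dimension $r\ge1$. Let $\delta$ and $h(X)$ be the degree and canonical height of its closure in $\mathbb P^n$ [DKS, §2.3]. Both are nonnegative and additive over irreducible components. One has $h(\mathbb A^n)=0$, and the height of a hypersurface is the logarithmic Mahler measure of its primitive equation. For a polynomial or polynomial differential form $g$, let $h(g)$ and $h_1(g)$ be the logarithms of the maximum and of the sum of the absolute values of its coefficients.

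Fix the following data:

- nonconstant $f_1,\dots,f_r\in\mathbb Z[x_1,\dots,x_n]$ of degrees $d_1,\dots,d_r$;
- a set $Z$ of isolated zeros of $f=(f_1,\dots,f_r)$ on $X(\mathbb C)$;
- a nonzero $f_0\in\mathbb Z[x]$ of degree $d_0\geq 0$ with no zero in $Z$;
- a nonzero $r$-form $\tau=\sum_I\tau_I\,dx_I$ with $\tau_I\in\mathbb Z[x]$ of degree at most $e$.

For $\alpha\in\mathbb N^r$ put
$$R_\alpha(Z)=\sum_{\xi\in Z}\frac1{(2\pi i)^r}\int_{\Gamma_\xi}\frac{\tau}{f_0\,f_1^{\alpha_1+1}\cdots f_r^{\alpha_r+1}} .$$
Here $\Gamma_\xi$ is a small tube $\{|f_i|=\epsilon_i\}$ in $X$ near $\xi$, oriented by $\bigwedge_i d\arg f_i$. If $f$ has finitely many zeros on $X$ and $Z$ consists of all of them, this is the *global residue*. Set
$$D=\delta\,d_1\cdots d_r,\qquad \kappa_0=\frac{h(X)}\delta+\sum_{i=1}^r\frac{h(f_i)}{d_i}.$$

### The best previous bound

Sombra and Yger [SY, Theorem 1.1] proved the following. If the global residue is $a_\alpha/b_\alpha$ in lowest terms, then $\log|a_\alpha|$ and $\log|b_\alpha|+h_1(\tau)$ are at most
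$$\binom nr\Big(h_1(\tau)+e(r+1)D\kappa'+(|\alpha|+1)\big(2(r+1)D\,h(f_0)+(3d_0+r+1)D^2\kappa'\big)\Big),\tag{1}$$
where $\kappa'=\kappa_0+4(n+5)^2\log((n+1)\delta)$. Their refinement for $X=\mathbb A^n$ has better constants but is still quadratic in $D$. They left open whether this dependence is optimal. I know of no later improvement.

### The new bound

Put
$$\kappa=\kappa_0+(r+8)\log(n+3),\qquad \sigma=1+\sum_{i=1}^r(d_i-1)+(n-r)\delta,$$
$$\boxed{\,B_\alpha=eD\kappa+(|\alpha|+1)\big(D\,h(f_0)+d_0D\kappa\big)+6(|\alpha|+r)\,\sigma D\kappa .\,}$$

**Theorem.** *There is a nonzero algebraic integer $Q$, depending on $\tau$ only through $e$, such that $QR_\alpha(Z)$ is an algebraic integer and, for every $\gamma\in\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$,*
$$\log|\gamma Q|\le B_\alpha,\qquad \log|\gamma(QR_\alpha(Z))|\le h_1(\tau)+B_\alpha .$$
*In particular, $R_\alpha(Z)$ has Weil height at most $h_1(\tau)+B_\alpha$.*

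*If $Z$ is Galois-stable, as it is for the global residue, then $Q\in\mathbb Z$ and $R_\alpha(Z)\in\mathbb Q$. Writing $R_\alpha(Z)=a_\alpha/b_\alpha$ in lowest terms,*
$$\log|a_\alpha|,\ \ \log|b_\alpha|+h_1(\tau)\ \le\ h_1(\tau)+B_\alpha .$$

The factor $\binom nr$ of (1) disappears, $d_0D^2$ becomes $d_0D$, and the remaining $D^2$ becomes $\sigma D$. We have $\kappa\le\kappa'$ and $\sigma\le(n-r+1)D\le\binom nrD$. So the new bound improves (1) term by term whenever $6\sigma\le\binom nrD$, and never exceeds six times (1).

For example, take $X=\mathbb A^n$, $\tau/f_0=dx_1\wedge\dots\wedge dx_n$, $\alpha=0$, and equations of degree $d$ and height at most $h$. The bound drops from $O_n(d^{2n-1}(h+d))$ to $O_n(d^n(h+d))$.

Section 8 proves three lower bounds:

- The last term of $B_\alpha$ is attained up to a factor $O(n^2)$ as the heights tend to infinity, already on $\mathbb A^n$.
- A quadratic dependence on $\deg X$ is unavoidable.
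- The coefficients $1$ of the other terms cannot be lowered.

Together with the Theorem, these answer the question of Sombra and Yger.

### Method

The residues are the Taylor coefficients of a sum of *some* of the branches of an algebraic function. Bounding such coefficients through radii of convergence is the idea behind the quantitative Eisenstein theorem of Dwork, Robba, Schmidt and van der Poorten; see [BB]. That theorem uses the discriminant of a plane model, which would again give $D^2$ here.

We use instead the norm of the Jacobian, whose height is $O(\sigma D\kappa)$. The main point is that this norm alone controls the separation of the chosen branches from the others. At the archimedean place this follows from monodromy. At the finite places, including those of wild ramification, it follows from Lemma 5.

## 2. Two elimination polynomials

In §§2–6 we assume that $X$ is irreducible over $\mathbb Q$ and that $Z\neq\emptyset$. Put
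$$\lambda=\log(n+3),\qquad H=D(\kappa-2\lambda),\qquad\Theta=(3\sigma-1)H .$$
For a point $x$ over a valued field, let $\|x\|=\max(1,|x_1|,\dots,|x_n|)$. Write $u=(u_0,\dots,u_n)$ and $u\cdot x=\sum_{i\ge1}u_ix_i$.

### Tools

Let $\mathrm m$ denote the logarithmic Mahler measure. A nonzero complex polynomial $g$ in $l$ variables satisfies
$$h(g)\le \mathrm m(g)+\deg(g)\log(l+1),\qquad h_1(g)\le h(g)+\deg(g)\log(l+1).\tag{2}$$
Also $\mathrm m(g)\ge\log|g_*|$ if $g_*$ is the leading coefficient of $g$ in some lexicographic order. In particular $\mathrm m(u_0+u\cdot x)\ge\log\|x\|$.

We use Gauss's lemma in the following form.

**(G)** *Let $S$ be a domain and $\phi\in S$. Suppose that $\phi\prod_i(u_0+u\cdot x^{(i)})\in S[u]$, for points $x^{(i)}$ over a field containing $S$. Then $|\phi|\prod_i\|x^{(i)}\|\le1$ for every valuation with $|S|\le1$. Consequently, if $g$ is an integer polynomial of degree at most $d$ in each of the points, then $\phi^dg(x^{(1)},x^{(2)},\dots)$ is integral over $S$.*

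We also use the arithmetic Perron theorem of D'Andrea, Krick and Sombra [DKS, Theorem 3.15], in the following weakened form.

**(P)** *Let $q_1,\dots,q_{r+1}\in\mathbb Z[u_1,\dots,u_p,x]$ have degrees $c_i\ge1$ in $x$ and $c_i'$ in the parameters $u_1,\dots,u_p$. Suppose they define a map $X_{\mathbb Q(u)}\to\mathbb A^{r+1}$ that is generically finite onto its image. A primitive squarefree equation $\mathcal E\in\mathbb Z[u_1,\dots,u_p][y]$ of the closure of the image satisfies $\deg_y\mathcal E\le\delta\prod c_i$ and*
$$h(\mathcal E)\le\delta\prod_ic_i\cdot\Big(\frac{h(X)}\delta+\log(r+2)+\sum_i\frac{h(q_i)+\log(\#\operatorname{supp}q_i+2)+c_i'\log(p+1)}{c_i}\Big).$$

### The polynomial $P$

Since $f:X\to\mathbb A^r$ has an isolated point in a fibre, it is dominant. Setting $t_i=f_i$ makes $L=\mathbb Q(X)$ a finite extension of $K=\mathbb Q(t_1,\dots,t_r)$. Let $N$ be its degree. Define
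$$P(t;u)=P_0(t)\,\mathrm N_{L/K}(u_0+u\cdot x)\in\mathbb Z[t,u],$$
where $P_0\in\mathbb Z[t]$ is a least common denominator of the coefficients of the norm.

**Lemma 1.**

(a) *We have $N\le D$, and $|P(t;u)|\le\exp H$ whenever all $|t_i|\le2$ and all $|u_i|\le1$.*

(b) *There are $g_1,\dots,g_{n-r}\in\mathbb Z[x]$ vanishing on $X$ with the following properties. The Jacobian determinant $J$ of $F=(f_1,\dots,f_r,g_1,\dots,g_{n-r})$ is nonzero in $L$, and*
$$m:=\sum_i(\deg F_i-1)\le\sigma-1,\qquad D\,h_1(J)\le\sigma H .$$

*Proof.* (a) The element $u\cdot x$ generates $L(u_1,\dots,u_n)$ over $K(u_1,\dots,u_n)$. So $P$ is irreducible, and it is the equation of the image of $(f_1,\dots,f_r,-u\cdot x)$, with $u_0$ as last coordinate. We have $\#\operatorname{supp}f_i+2\le(n+3)^{d_i}$. Therefore (P) gives
$$N\le D,\qquad\deg_tP\le D,\qquad h(P)\le D(\kappa_0+(r+3)\lambda).$$
The polynomial $P$ is homogeneous of degree $N$ in $u$. On the stated domain its monomials therefore have total absolute value at most $(2r+1)^D(n+1)^D\le\exp(3D\lambda)$.

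(b) Choose $r$ coordinates that form a transcendence basis of $L$. For each other coordinate, take the irreducible relation between it and the chosen ones. These relations $g_l$ have independent differentials at the generic point of $X$. Since $df_1\wedge\dots\wedge df_r\ne0$ on $X$, we get $J\neq0$ in $L$.

By (P) and (2), $\deg g_l\le\delta$ and $h_1(g_l)\le h(X)+(r+3)\delta\lambda$. Hence $m\le\sigma-1$, and
$$\begin{aligned}h_1(J)&\le\sum_i\big(h_1(F_i)+\log\deg F_i\big)\\&\le\sum_{i=1}^r\big(h(f_i)+d_i\lambda\big)+(n-r)\big(h(X)+(r+3)\delta\lambda\big)+m\\&\le\sigma\big(\kappa_0+(r+4)\lambda\big)\le\sigma H/D.\qquad\square\end{aligned}$$

### The polynomial $E$

Put
$$E=P_0^{2m+1}\,\mathrm N_{L/K}(J).$$
Since $\deg J\le m$, (G) shows that $E$ is a nonzero element of $\mathbb Z[t]$ divisible by $P_0$.

**Lemma 2.**

(a) *Over $\{E\ne0\}$, the map $f:X(\mathbb C)\to\mathbb C^r$ is an unramified covering with $N$ sheets.*

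(b) *We have $|E(t)|\le\exp\Theta$ whenever all $|t_i|\le2$.*

(c) *Let $O\supset\mathbb Z[t]$ be a discrete valuation ring, and let $B$ be its integral closure in $L\otimes_K\operatorname{Frac}O$. Then $\operatorname{disc}(B/O)$ divides $E$.*

*Proof.* (a) By (G), $f$ is finite over $\{P_0\ne0\}$. Over $\{E\ne0\}$ the norm of $J$ is invertible, so $J$ is invertible. Where $J\ne0$, the $F_i$ are local coordinates on $\mathbb C^n$. There $X$ coincides locally with $\{g_1=\dots=g_{n-r}=0\}$, by dimension. Thus $f$ is finite and étale over $\{E\ne0\}$.

(b) We may assume $E(t)\ne0$. Then $P(t;u)=P_0(t)\prod_{f(x)=t}(u_0+u\cdot x)$. Taking Mahler measures in $u$ gives $|P_0(t)|\prod\|x\|\le\exp H$. Hence $\log|E(t)|\le(2m+1)H+Nh_1(J)\le\Theta$.

(c) The ring $B$ is a product of principal ideal domains. Let $y$ generate the inverse of the fractional ideal $(1,x_1,\dots,x_n)$. Use superscripts $(i)$ for the $N$ homomorphisms into an algebraic closure of $\operatorname{Frac}O$, and extend the valuation to that field. Then $|y^{(i)}|\,\|x^{(i)}\|=1$. By (G), the norm $\mathrm N(y)$ divides $P_0$.

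Write $F_i(x)-F_i(x')=\sum_lF_{il}(x,x')(x_l-x'_l)$, with integer polynomials $F_{il}$ of degree less than $\deg F_i$. The Bezoutian $\operatorname{Bez}=\det(F_{il})$ has degree at most $m$. It equals $J$ on the diagonal. It vanishes at $(x^{(i)},x^{(l)})$ for $i\ne l$, because these are distinct points with the same image under $F$.

Let $v_1,\dots,v_N$ be an $O$-basis of $B$. The element $(y^m\otimes y^m)\operatorname{Bez}(x\otimes1,1\otimes x)$ lies in $B\otimes_OB$, so it equals $\sum\beta_{il}\,v_i\otimes v_l$ with $\beta_{il}\in O$. Evaluate it at all pairs of homomorphisms and take determinants:
$$\det(\beta_{il})\operatorname{disc}(B/O)=\mathrm N(y)^{2m}\,\mathrm N(J).$$
The right side divides $E$. $\square$

### Two integers

Substitute
$$t=(s,sa_2,\dots,sa_r),\qquad a=(a_2,\dots,a_r).$$
Divide $P$ and $E$ by the largest possible powers of $s$, obtaining $\widetilde P(s,a;u)$ and $\widetilde E(s,a)$. Put $E_*(a)=\widetilde E(0,a)$. Let $\ell(a)$ be the leading coefficient of $\widetilde P(0,a;u)$ in the lexicographic order $u_0>\dots>u_n$. Both $E_*$ and $\ell$ are nonzero elements of $\mathbb Z[a]$. Define
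$$q=\operatorname{content}(\ell),\qquad c=\operatorname{content}(E_*),$$
and put $b=(N!\,c)^2$. These positive integers do not depend on $Z$. Lemmas 1(a) and 2(b) give
$$\log q\le H,\qquad\log c\le\Theta .\tag{3}$$

## 3. The generating series

Choose a small polydisc $\Pi_0$ about $0\in\mathbb C^r$ and disjoint neighbourhoods $U_\xi\subset X(\mathbb C)$ of the points $\xi\in Z$. We require that $f:U_\xi\to\Pi_0$ be proper and finite, that $\xi$ be its only zero, and that $f_0$ not vanish on $U_\xi$. Let $U=\bigcup U_\xi$ and $U_t=U\cap f^{-1}(t)$. Over $\Pi_0\setminus\{E=0\}$, the set $U_\xi$ is a subcovering of the covering in Lemma 2(a). Let $\mu_\xi$ be its degree.

Write $df=df_1\wedge\dots\wedge df_r$ and define
$$\Phi(t;u)=\prod_{x\in U_t}(u_0+u\cdot x),\quad W(t)=q^{d_0}\prod_{x\in U_t}f_0(x),\quad T(t)=\sum_{x\in U_t}\frac{\tau}{f_0\,df}(x).$$
The function $W$ and the coefficients of $\Phi$ are locally bounded, so they extend holomorphically to $\Pi_0$. We have
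$$w:=W(0)=q^{d_0}\prod_{\xi\in Z}f_0(\xi)^{\mu_\xi}\neq0 .$$

The function $T$ also extends holomorphically; this is the classical trace theorem. Indeed, analytic sets have locally finite volume, so $\tau/f_0$ is locally square integrable on $U$. Hence $T$ is locally $L^2$ on $\Pi_0$, and $L^2$ holomorphic functions extend across hypersurfaces. The change of variables $t=f(x)$ in the residue integral and Cauchy's formula give
$$T(t)=\sum_\alpha R_\alpha(Z)\,t^\alpha=\sum_{j\ge0}T_j(a)s^j,\qquad T_j(a)=\sum_{|\alpha|=j}R_\alpha(Z)\,a_2^{\alpha_2}\cdots a_r^{\alpha_r}.\tag{4}$$

We need an algebraic description of these series. Let $\Omega$ be an algebraic closure of $\mathbb C(a)((s))$, with its $s$-adic valuation. It contains $K$ and $\mathbb C\{t\}$. The $K$-embeddings $L\to\Omega$ give distinct points $x^{(1)},\dots,x^{(N)}\in X(\Omega)$. Let $\Sigma_\xi$ be the set of $i$ such that all coordinates of $x^{(i)}-\xi$ have positive valuation. Put $\Sigma=\bigcup_{\xi\in Z}\Sigma_\xi$.

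**Lemma 3.** *We have $\#\Sigma_\xi=\mu_\xi$. The formulas defining $\Phi$, $W$ and $T$ remain valid in $\Omega$ with $U_t$ replaced by $\{x^{(i)}:i\in\Sigma\}$.*

*Proof.* Let $\Phi_\xi\in\mathbb C\{t\}[u]$ be the factor of $\Phi$ coming from $U_\xi$. It is monic in $u_0$ and divides $P$. So it is the product of the $u_0+u\cdot x^{(i)}$ over some index set $\Sigma'$. It reduces to $(u_0+u\cdot\xi)^{\mu_\xi}$ at $s=0$, hence $\Sigma'\subset\Sigma_\xi$.

Conversely, the coefficients of $\Phi_\xi(f(x);-u\cdot x,u_1,\dots,u_n)$ vanish on the germ $(X,\xi)$. By the analytic Nullstellensatz they lie in the radical of $I(X)\,\mathbb C\{x-\xi\}$. For $i\in\Sigma_\xi$ we can substitute $x=x^{(i)}$ in these power series, since finite extensions of $\mathbb C(a)((s))$ are complete. This gives $\prod_{l\in\Sigma'}u\cdot(x^{(l)}-x^{(i)})=0$, so $i\in\Sigma'$. This proves the assertions about $\mu_\xi$ and $\Phi$.

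Choose a rational linear form $\theta$ in $x$ with $L=K(\theta)$. Every element of $L$ is a polynomial in $\theta$ over $K$. Its sum and its product over either set of points are therefore given by the same expressions in the coefficients of $\Phi$. This proves the assertions about $W$ and $T$. $\square$

An automorphism $\gamma$ of $\mathbb C$ acts coefficientwise on $\mathbb C(a)((s))$. It extends to $\Omega$, preserving the valuation and fixing $K$. Lemma 3 therefore gives
$$\gamma(R_\alpha(Z))=R_\alpha(\gamma Z),\qquad\gamma(w(Z))=w(\gamma Z).\tag{5}$$
In particular these numbers lie in the number field $\mathbb F$ generated by the coordinates of the points of $Z$. They are rational if $Z$ is Galois-stable.

## 4. Two algebraic lemmas

The first lemma is a form of the classical matrix formula for traces of differential forms, due to Angéniol and Lipman (see [A], [L]). We include a proof.

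**Lemma 4.** *Let $S$ be a domain of characteristic zero with derivations $\partial_1,\dots,\partial_r$. Let $B$ be a finite free commutative $S$-algebra such that $B\otimes\operatorname{Frac}S$ is étale, and extend the derivations to this étale algebra. For $y_0,\dots,y_r\in B$,*
$$r!\,\operatorname{Tr}\big(y_0\det(\partial_iy_l)_{1\le i,l\le r}\big)\in S .$$

*Proof.* Let $M_l$ be the matrix of multiplication by $y_l$ in a basis of $B$. We show that the displayed quantity equals
$$\sum_{\pi,\pi'\in\mathfrak S_r}\operatorname{sgn}(\pi\pi')\operatorname{tr}\big(M_0\,(\partial_{\pi(1)}M_{\pi'(1)})\cdots(\partial_{\pi(r)}M_{\pi'(r)})\big),$$
which lies in $S$.

Over an algebraic closure, write $M_l=C\operatorname{diag}(y_l^{(p)})\,C^{-1}$ with a common $C$. The $(p,p')$ entry of $C^{-1}(\partial_iM_l)C$ is $\partial_iy_l^{(p)}$ if $p=p'$. Otherwise it is $(C^{-1}\partial_iC)_{pp'}\,(y_l^{(p')}-y_l^{(p)})$.

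Expand the trace as a sum over closed paths $p_0,p_1,\dots,p_r=p_0$. For a fixed path and fixed $\pi$, the sum over $\pi'$ is $y_0^{(p_0)}$ times a determinant with one row for each step. A step with $p_{i-1}\ne p_i$ contributes a multiple of the row vector $(y_l^{(p_i)}-y_l^{(p_{i-1})})_{l}$. These vectors sum to zero along a closed path. So the determinant vanishes unless the path is constant. The constant paths contribute $r!\sum_py_0^{(p)}\det(\partial_iy_l^{(p)})$. $\square$

The next lemma is the main step. Its conclusion does not involve the order of vanishing of the discriminant, and it needs no tameness assumption.

**Lemma 5.** *Let $V$ be a discrete valuation ring whose fraction field $k$ has characteristic zero. Let $A$ be a commutative $V[[s]]$-algebra, free of rank $N$, such that $\widehat A=A\otimes_{V[[s]]} k[[s]]$ is a product of discrete valuation rings. Write*
$$\operatorname{disc}A=c_0s^\nu+O(s^{\nu+1}),\qquad c_0\ne0 .$$
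*Let $c_1\in V$ be a nonzero multiple of $N!\,c_0$. Then every idempotent $\varepsilon\in\widehat A$ satisfies*
$$c_1\varepsilon\in A\otimes_{V[[s]]} V[[s/c_1^2]] .$$

*Proof.* We first recover $\varepsilon\bmod s$ from a linear system over $V$ whose determinant divides $c_1$. We then lift it.

*Step 1: an adapted basis.* In characteristic zero,
$$\overline A:=A\otimes\overline k[[s]]\cong\prod_p\overline k[[z_p]],\qquad z_p^{e_p}=s,\qquad\sum_pe_p=N .$$
Hence $\nu=\sum(e_p-1)$. Let $\mathfrak r=\prod z_p\overline k[[z_p]]$. Then $\operatorname{Tr}\mathfrak r\subset s\overline k[[s]]$.

The nilradical $\mathfrak n$ of $A/sA$ is a saturated $V$-submodule. It satisfies $\mathfrak n\otimes\overline k=\mathfrak r/s\overline A$, so it has rank $\nu$. Choose a basis $v_1,\dots,v_N$ of $A$ whose first $\nu$ members reduce to a basis of $\mathfrak n$. This changes $c_0$ only by a unit. Put
$$G_1=\big(s^{-1}\operatorname{Tr}(v_iv_l)|_{s=0}\big)_{i,l\le\nu},\qquad G_0=\big(\operatorname{Tr}(v_iv_l)|_{s=0}\big)_{i,l>\nu}.$$
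Divide the first $\nu$ rows of the full trace matrix by $s$ and set $s=0$. The result is block triangular, so $c_0=\det G_1\det G_0$.

*Step 2: the linear system.* For $y\in\overline A$ define
$$\Lambda_l(y)=\operatorname{Tr}\Big(v_l\frac{dy}{ds}\Big)\Big|_{s=0}\quad(l\le\nu),\qquad\Lambda_l(y)=\operatorname{Tr}(v_ly)|_{s=0}\quad(l>\nu).$$
Apply Lemma 4 with $r=1$, over $\overline k[[s]]$ and over $V[[s]]$. It shows that these values are defined and that $\Lambda_l(A)\subset V$. Each $\Lambda_l$ vanishes on $s\overline A$. For $l\le\nu$ this holds because
$$\operatorname{Tr}\big(v_l\,d(sy)/ds\big)=\operatorname{Tr}(v_ly)+s\operatorname{Tr}(v_l\,dy/ds)$$
and $v_l\in\mathfrak r$.

We have $\Lambda_l(v_i)=0$ for $i\le\nu<l$. So the matrix $(\Lambda_l(v_i))$ is block triangular, and one diagonal block is $G_0$.

To compute the other block, note that $\langle y,y'\rangle=s^{-1}\operatorname{Tr}(yy')|_{s=0}$ is a well-defined pairing on $\mathfrak r/s\overline A$, with Gram matrix $G_1$. The operator $\vartheta=s\,d/ds$ acts on this space. Its eigenvectors $z_p^i$, for $1\le i<e_p$, form a basis, and the eigenvalues are $i/e_p$. For $i,l\le\nu$ we have $\Lambda_l(v_i)=\langle v_l,\vartheta v_i\rangle$. Therefore
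$$\det(\Lambda_l(v_i))=c_0\prod_p\frac{(e_p-1)!}{e_p^{\,e_p-1}} .$$
This nonzero element of $V$ divides $N!\,c_0$.

Since $\varepsilon$ is idempotent, $d\varepsilon/ds=0$. So $\Lambda_l(\varepsilon)=0$ for $l\le\nu$. For $l>\nu$, the element $\Lambda_l(\varepsilon)\in k$ is a sum of some of the eigenvalues of $v_l$ acting on $A/sA$. It is integral over $V$, so it lies in $V$. By Cramer's rule there is $y\in A$ with $c_1\varepsilon\equiv y\pmod{s\widehat A}$.

*Step 3: lifting.* We have $y^2-c_1y\in A\cap s\widehat A=sA$. Write $y^2-c_1y=sz$ with $z\in A$. Put $\eta=y/c_1$ and $s'=s/c_1^2$. Then $(2\eta-1)^2=1+4s'z$. Hence
$$\frac12+\frac{2\eta-1}{2}(1+4s'z)^{-1/2}=\eta+(2\eta-1)\sum_{i\ge1}\frac12\binom{2i}i(-s'z)^i$$
is an idempotent of $\widehat A$ congruent to $\varepsilon$ modulo $s$. It therefore equals $\varepsilon$. The numbers $\frac12\binom{2i}i$ are integers, which proves the lemma. $\square$

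## 5. The denominator

**Proposition 6.** *Let $j=|\alpha|$ and*
$$Q=r!\,q^{e+r}\,b^{\,j+r}\,w^{\,j+1}.$$
*Then $w$ and $QR_\alpha(Z)$ are algebraic integers.*

*Proof.* Fix a finite place of $\mathbb F$. Let $V\subset k=\mathbb F(a)$ be the valuation ring of its Gauss extension. This is a discrete valuation ring, stable under the $\partial/\partial a_i$. Let $\varpi$ be a uniformizer. A polynomial in $\mathbb F[a]$ lies in $V$ exactly when its coefficients are integral at the chosen place. So it suffices to prove $w\in V$ and $QT_j\in V$. Note that $\ell/q$ and $E_*/c$ are units of $V$. Put
$$\mathcal R=V[[s]],\qquad s'=s/b,\qquad\mathcal R'=V[[s']],\qquad K'=\operatorname{Frac}\mathcal R'\subset k((s)).$$

Both $\mathcal R$ and $\mathcal R'$ are regular local rings of dimension two, and so are factorial. The integral closure of either ring in a finite étale algebra over its fraction field is a finite reflexive module, hence free.

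*Step 1: separating the branches.* Let $A$ be the integral closure of $\mathcal R$ in $L\otimes_K\operatorname{Frac}\mathcal R$. Apply Lemma 2(c) at each height-one prime of $\mathcal R$. It shows that $\operatorname{disc}A$ divides $E$ in $\mathcal R$. Thus the lowest coefficient of $\operatorname{disc}A$ divides $c$ in $V$. Moreover $k[[s]]$ is the completion of $\mathcal R_{(s)}$, so $\widehat A=A\otimes k[[s]]$ is a product of discrete valuation rings.

The set $\Sigma$ is stable under Galois conjugation over $k((s))$, because conjugation preserves the valuation and fixes the points of $Z$. Hence there is an idempotent $\varepsilon\in L\otimes_Kk((s))$ that equals $1$ exactly at the embeddings indexed by $\Sigma$. It lies in the normal ring $\widehat A$. By Lemma 5 with $c_1=N!\,c$, it lies in $L\otimes_KK'$.

Let $M=\varepsilon(L\otimes_KK')$, and let $B$ be the integral closure of $\mathcal R'$ in $M$. Lemma 3 gives
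$$\Phi=\mathrm N_{M/K'}(u_0+u\cdot x),\qquad W=q^{d_0}\mathrm N_{M/K'}(f_0),\qquad T=\operatorname{Tr}_{M/K'}\Big(\frac\tau{f_0\,df}\Big).$$

*Step 2: $q\Phi\in\mathcal R'[u]$.* Choose $\phi\in\mathcal R'$ so that $\phi\Phi$ is primitive in $\mathcal R'[u]$. By Gauss's lemma, $\widetilde P=\phi\Phi\,G$ with $G\in\mathcal R'[u]$. Comparing coefficients of $u_0^N$ shows that $\phi$ divides $P_0$, and hence divides $E$.

Since $c\mid b$, we have $\widetilde E\in E_*\cdot(1+s'\mathcal R')$. So, up to a unit, $\phi=\varpi^is'^{\,l}$. The coefficients of $\Phi$ lie in $k[[s]]$, so primitivity forces $l=0$. We may thus take $\phi=\varpi^i$.

Set $s=0$ in $\widetilde P=\phi\Phi G$ and compare lexicographic leading coefficients. That of $\Phi$ is $1$, so $\phi$ divides $\ell$ in $V$. Hence $\phi$ divides $q$.

*Step 3: taking the trace.* By Step 2 and (G),
$$qx_i\in B,\qquad q^e\tau_I\in B,\qquad W\in\mathcal R',\qquad W/f_0\in B .$$
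In particular $w\in V$. We have
$$df=b^r(s')^{r-1}\,ds'\wedge da_2\wedge\dots\wedge da_r .$$
For each $I$, apply Lemma 4 with the derivations $\partial/\partial s'$ and $\partial/\partial a_i$. Take $y_0=q^e\tau_IW/f_0$, and let $y_1,\dots,y_r$ be the $qx_i$ with $i\in I$. Summing over $I$ gives
$$r!\,q^{e+r}b^r(s')^{r-1}WT\in\mathcal R' .$$
Since $WT\in k[[s']]$, the factor $(s')^{r-1}$ can be dropped.

As $W\in V[[s']]$ has constant term $w$, the coefficient of $s'^{\,i}$ in $1/W$ lies in $w^{-i-1}V$. The coefficient of $s'^{\,j}$ in $T$ is $b^jT_j$. Multiplying by $1/W$ therefore gives $QT_j\in V$. $\square$

## 6. The archimedean estimate

**Proposition 7.** *With $Q$ as in Proposition 6,*
$$\log|Q|\le B_\alpha-1,\qquad\log|QR_\alpha(Z)|\le h_1(\tau)+B_\alpha-1 .$$

*Proof.* Fix $a^0$ in the torus $(S^1)^{r-1}$ with $E_*(a^0)\ell(a^0)\ne0$. If $r=1$, this torus is a point. We bound $T_j(a^0)$ and then average over $a^0$.

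Use the coordinates $z=(s,a-a^0)$, with the maximum norm. Write $\Pi(\rho)=\{|z|<\rho\}$ and $\Pi^*(\rho)=\Pi(\rho)\setminus\{s=0\}$. For $|z|\le1$ we have $|t_i|\le2$. The maximum principle in $s$ then gives $|\widetilde E|\le\exp\Theta$, and also $|\widetilde P|\le\exp H$ when all $|u_i|\le1$.

*Step 1: continuing the branches.* Put
$$\rho=|E_*(a^0)|\exp(-\Theta)\le1 .$$
By the Schwarz–Pick lemma on lines through $0$, the function $\widetilde E$ has no zero in $\Pi(\rho)$. So $f$ induces an unramified covering of $\Pi^*(\rho)$.

For small $\epsilon$, the set $U$ defines a subcovering over $\Pi^*(\rho)\cap\{|s|<\epsilon\}$. The inclusion of this region in $\Pi^*(\rho)$ is a homotopy equivalence. So the subcovering extends to a subcovering $Y\to\Pi^*(\rho)$.

Use the fibres $Y_z$ in place of $U_t$ to define $\Phi$, $W$ and
$$S=q^{d_0}\sum_{x\in Y_z}\frac{\tau}{df}(x)\prod_{x'\in Y_z\setminus\{x\}}f_0(x').$$
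These are holomorphic on $\Pi^*(\rho)$. Near $s=0$ they agree with the earlier $\Phi$, $W$ and $WT$. Hence they are holomorphic on $\Pi(\rho)$.

*Step 2: bounding the branches.* Division by the monic polynomial $\Phi$ gives $\widetilde P=\Phi G$, where $G$ has holomorphic coefficients on $\Pi(\rho)$. Take Mahler measures in $u$. The functions $\psi(z)=\mathrm m(\Phi(z;\cdot))$ and $\chi(z)=\mathrm m(G(z;\cdot))$ are plurisubharmonic. They satisfy
$$\psi\ge0,\qquad\psi+\chi\le H,\qquad\chi(0)\ge\log|\ell(a^0)| .$$
The last inequality holds because $\ell(a^0)$ is the lexicographic leading coefficient of $G(0;\cdot)$.

Consider any circle centred at $0$ in a complex line and contained in $\Pi(\rho)$. The mean of $\chi$ on it is at least $\chi(0)$. So the mean of $\psi$ is at most $H-\log|\ell(a^0)|$.

Let $\eta=1/(2H+1)$. Apply Poisson's inequality to $\psi\ge0$ on circles of radius tending to $\rho$. On $\Pi(\eta\rho)$ this gives
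$$\psi\le\frac{1+\eta}{1-\eta}\big(H-\log|\ell(a^0)|\big)=\Big(1+\frac1H\Big)\big(H-\log|\ell(a^0)|\big)=:\Psi .$$
Consequently
$$\prod_{x\in Y_z}\|x\|\le\exp\Psi\qquad\text{for }z\in\Pi^*(\eta\rho).\tag{6}$$

*Step 3: Cauchy estimates.* Put $\varrho=\eta\rho/2$. Define $\mathcal W$ by
$$\log\mathcal W=d_0(\log q+\Psi)+Nh_1(f_0).$$
Let $z=(s,0)$ with $|s|=\varrho$. The open polydisc of radius $\varrho$ about $z$ lies in $\Pi^*(\eta\rho)$, and $Y$ is trivial over it. By (6) and Cauchy's inequality, $|\partial x_i/\partial z_l|\le\varrho^{-1}\exp\Psi$ at $z$ on each sheet. Since $df=s^{r-1}ds\wedge da_2\wedge\dots\wedge da_r$, we get on this circle
$$|W|\le\mathcal W,\qquad|S|\le\mathcal S:=N\,r!\,\mathcal W\,\varrho^{1-2r}\exp\big(h_1(\tau)+(e+r)\Psi\big).$$

On the line $a=a^0$, the coefficients of $s^i$ in $W$ and $S$ are thus at most $\mathcal W\varrho^{-i}$ and $\mathcal S\varrho^{-i}$. In particular $|w|\le\mathcal W$. Write $1/W=\sum\gamma_is^i$ and expand it as a geometric series in $(W-w)/w$. An integer $i\ge1$ has $2^{i-1}$ compositions, so $|w^{i+1}\gamma_i|\le2^{i-1}\mathcal W^i\varrho^{-i}$. From $T=S/W$ we obtain
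$$|w^{j+1}T_j(a^0)|\le(2\mathcal W/\varrho)^j\,\mathcal S .$$
Since $\varrho\le1$, it follows that
$$\begin{aligned}\log|q^{e+r}w^{j+1}T_j(a^0)|\le{}&h_1(\tau)+(e+r)(\log q+\Psi)+(j+1)\log\mathcal W\\&+\log(2^jN\,r!)+2(j+r)\log(1/\varrho).\end{aligned}\tag{7}$$

*Step 4: averaging.* We have $\mathrm m(\ell)\ge\log q$ and $\mathrm m(E_*)\ge\log c$. Averaging over $a^0$ therefore gives
$$\int(\log q+\Psi)\le H+1,\qquad\int\log(1/\varrho)\le\Theta-\log c+\log(4H+2).$$
Also $H+1+D\lambda\le D\kappa$, so (2) gives
$$\log|w|\le\int\log\mathcal W\le d_0D\kappa+D\,h(f_0).\tag{8}$$
We may assume $T_j\ne0$ when bounding $QR_\alpha(Z)$. By (2) and (4), $\log|R_\alpha(Z)|\le\mathrm m(T_j)+j\log r$. Average (7) and add $\log r!+2(j+r)\log(N!\,c)$ to both sides. The terms in $\log c$ cancel on the right, leaving
$$\log|QR_\alpha(Z)|\le h_1(\tau)+eD\kappa+(j+1)\big(d_0D\kappa+D\,h(f_0)\big)+(j+r)C,$$
where
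$$C=H+1+2\Theta+2\log(4H+2)+2\log(2r)+\log N+2\log N! .$$
By (3) and (8), the same bound without $h_1(\tau)$ holds for $\log|Q|$.

It remains to estimate $C$. Since $H\ge7\log4$, we have $1+2\log(4H+2)\le H$. Next, $2\log(2r)\le4\lambda$. Finally $\log D\le\sigma$, so $\log N+2\log N!\le3\sigma D$. Therefore
$$C\le6\sigma H+4\lambda+3\sigma D\le6\sigma D\kappa-5\sigma D\lambda\le6\sigma D\kappa-1.\qquad\square$$

## 7. Proof of the Theorem

If $Z=\emptyset$, take $Q=1$. If $X$ is irreducible, apply Propositions 6 and 7 to every conjugate $\gamma Z$ and use (5). This proves the Theorem with $B_\alpha-1$ in place of $B_\alpha$.

In general, let $X_1,\dots,X_l$ be the $\mathbb Q$-irreducible components that meet $Z$. The residue is the sum of the residues for the pairs $(X_i,Z\cap X_i)$. Let $Q$ be the product of the corresponding $Q_i$.

Both $D$ and $D\kappa$ are additive over components, and $\sigma$ does not increase on passing to a component. So the bounds $B_{\alpha,i}$ of the components satisfy $\sum_iB_{\alpha,i}\le B_\alpha$. Thus $\log|\gamma Q|\le B_\alpha$, and
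$$\log|\gamma(QR_\alpha(Z))|\le\log l+h_1(\tau)+\sum_i(B_{\alpha,i}-1)\le h_1(\tau)+B_\alpha .$$
If $Z$ is Galois-stable, so is each $Z\cap X_i$, and rationality follows from (5). $\square$

The Theorem also improves the bound for the Bergman–Weil formula in [SY, Theorem 1.4], which is quadratic in $D$. Let $X=\mathbb A^n$, and suppose $f$ has finitely many zeros. Let $\operatorname{Bez}$ be the Bezoutian of $f$ formed from successive divided differences. For nonzero $p\in\mathbb Z[x]$, the coefficient $p_\alpha(x)$ of $f^\alpha$ in the Bergman–Weil expansion of $p$ is the global residue in $z$ of $p(z)\operatorname{Bez}(x,z)\,dz$ with exponent $\alpha$.

**Corollary.** *There is a nonzero $Q\in\mathbb Z$ with $Qp_\alpha\in\mathbb Z[x]$ and*
$$\log|Q|,\ \ h(Qp_\alpha)-h_1(p)\ \le\ \big(\deg p+8(|\alpha|+n)\sigma\big)D\kappa .$$

*Proof.* Each coefficient in $x$ of $p(z)\operatorname{Bez}(x,z)$ has degree at most $\deg p+\sigma$. Its $h_1$ is at most $h_1(p)+\sum_i(h_1(f_i)+\log d_i)\le h_1(p)+\sigma\kappa$. Apply the Theorem, which provides one $Q$ for all these coefficients. $\square$

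## 8. Optimality

All the examples are global residues. In each, $A$ is a large positive integer, and $h(R_\alpha)$ denotes the Weil height. In Examples 1 and 2, $\kappa/\kappa_0\to1$ as $A\to\infty$.

**Example 1: the factor $\sigma$.** Let $X=\mathbb A^n$ with $n\ge2$. Choose any degrees with $d_1=\max_id_i\ge3$ and $d_n\ge2$. Put
$$f_1=(x_1-A)x_n^{d_1-1},\qquad f_i=x_i-x_{i-1}^{d_i}\ \ (1<i<n),\qquad f_n=x_nx_{n-1}^{d_n-1}-1 .$$
Take $f_0=1$, $\tau=dx_1\wedge\dots\wedge dx_n$ and $\alpha=(j,0,\dots,0)$. The system has exactly one zero, and it is simple.

Let $M=d_2\cdots d_{n-1}(d_n-1)$. On the curve $f_2=\dots=f_n=0$ we have $x_n=x_1^{-M}$ and $\tau=x_1^{-M}dx_1\wedge df_2\wedge\dots\wedge df_n$. With $G=M((d_1-1)(j+1)-1)$, this gives
$$R_\alpha=\operatorname{res}_{z=A}\frac{z^G\,dz}{(z-A)^{j+1}}=\binom GjA^{G-j}.$$
Now $G-j\ge M(d_1-2)(j+1)$. Also $D\kappa_0=d_2\cdots d_n\log A\le2M\log A$ and $\sigma\le nd_1$. Hence
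$$h(R_\alpha)\ge\tfrac12(j+1)(d_1-2)D\kappa_0\ge\frac1{6n^2}(|\alpha|+n)\,\sigma D\kappa_0 .$$
So the Theorem is sharp here up to a factor $36n^2+o(1)$, for all such degrees and all $j\ge0$.

**Example 2: quadratic dependence on $\deg X$.** Let $n=r+1$ and $f_i=x_{i+1}-x_i^{d_i}$ for $1\le i\le r$. For $\delta>d_r$, let $X$ be the hypersurface
$$x_1-A-f_r\,x_n^{\delta-d_r}=0 .$$
For large $A$ it is smooth of degree $\delta$. Its height is $\log A$, because the constant term dominates on the unit torus. With $M=d_1\cdots d_r$ we have $D\kappa_0=M\log A$.

Take $f_0=1$, $\tau=dx_1\wedge\dots\wedge dx_r$ and $\alpha=(0,\dots,0,j)$. There is one zero, and it is simple. Since $\tau=dx_1\wedge df_1\wedge\dots\wedge df_{r-1}$, we have $T(0,\dots,0,t)=\pm\,dx_1/dt$, where
$$x_1=A+t\,(x_1^M+t)^{\delta-d_r}.$$
The series $x_1(t)$ has nonnegative integer coefficients. With $G=M(\delta-d_r)$, each coefficient is at least $A^{G-1}$ times the previous one. By (4),
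$$h(R_\alpha)\ge(j+1)(G-1)\log A\ge(j+1)(\delta-d_r-1)\,D\kappa_0 .$$
If all $d_i=1$, the right side is $(|\alpha|+1)(D-2)D\kappa_0$. So the order $D^2\kappa_0$ does occur when the Bézout number comes entirely from $X$.

**Example 3: the other terms.** Let $X=\mathbb A^n$, $f_i=x_i-x_{i-1}^{d_i}$ for $i\ge2$, and $\alpha=(j,0,\dots,0)$. Write $dx=dx_1\wedge\dots\wedge dx_n$. The residues reduce to residues in $x_1$, as in Example 1.

- Take $f_1=x_1-A$, $f_0=1$, $\tau=x_n^e\,dx$ and $j=0$. Then $R_\alpha=A^{eD}$, which has height $eD\kappa_0$.
- Take $f_1=x_1-A$, $f_0=x_n^{d_0}-1$ with $d_0\ge1$, and $\tau=dx$. Then $R_\alpha$ is the $j$-th Taylor coefficient of $(z^{d_0D}-1)^{-1}$ at $A$. This is a rational function of $A$ of degree $(j+1)d_0D$. Its height is $(j+1)d_0D\kappa_0+O(1)$ as $A\to\infty$.
- Take $f_1=x_n^{d_1}-1$, $f_0=A-x_1$ and $\tau=dx$. The residue theorem gives $R_\alpha=(A^D-1)^{-j-1}$. Its height is $(j+1)D\,h(f_0)+o(1)$.

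Since $e$, $d_0$ and $A$ can be arbitrarily large, none of the coefficients of $eD\kappa$, $(|\alpha|+1)d_0D\kappa$ and $(|\alpha|+1)D\,h(f_0)$ in $B_\alpha$ can be made smaller than $1$.

The examples do not determine the best dependence on $n$ in the last term of $B_\alpha$, nor the best additive term in $\kappa$.
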